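\documentclass[a4paper,10pt]{article}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\newcommand{\R}{\mathbb{R}}
\newcommand{\p}{\partial}
\newcommand{\ep}{\epsilon}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\init}{\mathrm{init}}
\newcommand{\loc}{\mathrm{loc}}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newtheorem{corollary}{Corollary}
\newtheorem{assumption}{Assumption}
\newtheorem{remark}{Remark}

\title{Reduction to a closed system for the frequencies in Lotka-Volterra systems with unequal diffusion rates}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study $N$ competing variants, each with its own diffusion rate, when the total population is large and strongly regulated. We prove bounds on the first and second space derivatives that are uniform in the singular parameter, in every dimension and for rough initial data. They hold for three variants with arbitrary diffusion and growth rates, and for any number of variants with arbitrary diffusion rates and a common growth rate. It follows that the frequencies converge, for all times, to a global classical solution of a strongly coupled replicator-diffusion system. We also obtain a Liouville theorem for ancient solutions of the critical competition system. The results are applied to the spread of \textit{Wolbachia} when infection modifies dispersal.
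\end{abstract}

\section{Introduction}

Consider $N$ variants of a species that move in $\R^d$ and compete for one resource. If the carrying capacity is $1/\ep$ and $u_i$ is the density of variant $i$ divided by this capacity, a standard model is
\begin{equation}\label{sys}
\p_t u_i-a_i\Delta u_i=u_i\big(r_i n+f_i(x,u)\big),\qquad
n=\frac{1-\rho}{\ep},\qquad \rho=\sum_{j=1}^N u_j .
\end{equation}
Here $a_i>0$ is a diffusion rate, $r_i>0$ is a growth rate and $f_i$ describes selection. Since Fisher \cite{Fisher}, population geneticists have preferred closed equations for the frequencies $u_i/\rho$. The question is whether such equations can be derived from \eqref{sys} as $\ep\to0$.

Strugarek and Vauchelet \cite{SV} answered it for two variants \emph{with the same diffusion}, and so justified the bistable equation of Barton and Turelli \cite{BT}. Their reduction was later adapted to a control problem \cite{DHPV}. For many strains on finitely many patches, a replicator system is derived in \cite{MG}. When dispersal depends on the variant, frequency equations have been proposed on formal grounds by Nagylaki and Moody \cite{NM} and by Novak and Koll\'ar \cite{NK}. We know of no rigorous derivation from \eqref{sys} in this case.

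Unequal diffusion rates change the problem in two ways. First, the proof in \cite{SV} starts from a bound on $n$ given by the maximum principle. When the $a_i$ differ, the formal limit of $n$ contains second derivatives of the frequencies, so that bounding $n$ amounts to proving regularity. Second, for $N\ge3$ the limit is a strongly coupled quasilinear system. For $r_i=1$ it reads
\begin{equation}\label{rep}
\p_t p_i=a_i\Delta p_i-p_i\sum_j a_j\Delta p_j+p_i\Big(f_i-\sum_j p_jf_j\Big).
\end{equation}
Bounded solutions of quasilinear parabolic systems can become singular \cite{SJ}, so the global solvability of \eqref{rep} is itself part of the question.

Our main result is the estimate
\[
|n|+|\nabla u|^2+|\nabla^2u|+|\p_tu|\le C(1+1/t),
\]
uniformly in $\ep$. It requires no smoothness or smallness of the data, no lower bound on the individual densities, and no closeness of the $a_i$. It covers all parameters when $N\le3$, and all $N$ and $a_i$ when the growth rates are equal. It yields both the reduction and the global classical solvability of the limit.

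By scaling, the estimate also gives a Liouville theorem for the critical competition system ($\ep=1$, $f=0$). For that system, Alfaro and Xiao \cite{AX} excluded ultimately monotone traveling waves between nonzero equilibria when $N=2$. Shu and Xiao \cite{SX} recently excluded all such waves, for all $N$ and all parameters. In our range of parameters we exclude every nonconstant bounded ancient solution with $\inf\rho>0$, in any dimension.

The proof has three ingredients.
\begin{itemize}
\item We construct bounded entropies of R\'enyi type for \eqref{sys}. Unlike the classical logarithmic entropy, used for instance in \cite{SX}, they remain comparable to a squared distance when some variants disappear.
\item We deduce that solutions with small mean oscillation are regular, uniformly in $\ep$. This step follows the pattern of partial regularity theory \cite{GS}, in its entropy version \cite{BRZ}, and the compactness method of \cite{AL}.
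\item We show that blow-up limits are constant, by shrinking their range one dimension at a time with strong maximum principles. Reducing regularity to the absence of nontrivial blow-up limits is familiar from harmonic maps \cite{SU}. The maximum principles are those of invariant region theory \cite{CCS,Temple}.
\end{itemize}
The closest regularity results are those of Bothe \cite{B1,B2}, who obtained global strong solutions for classes of Maxwell-Stefan systems. One of these is the divergence form counterpart of \eqref{rep}, and for equal growth rates the interlacing roots in Section \ref{sec:liou} are the coordinates he uses. His proof goes through De Giorgi estimates and involves no singular parameter.

The paper is organized as follows. Section \ref{sec:set} gives the assumptions and the main results. Section \ref{sec:app} applies them to \textit{Wolbachia}. The proofs are in Section \ref{sec:proof}. Section \ref{sec:gen} treats arbitrary parameters and frequency-dependent growth rates, and Section \ref{sec:conc} lists what remains open.

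\section{Setting of the problem}\label{sec:set}

\subsection{System and assumptions}

Following \cite{SV}, we call $n$ the reduced total population. Let $\Sigma=\{p\in\R_+^N:\sum_ip_i=1\}$. If $u\to p$ and $n\to h$ as $\ep\to0$, then $p$ takes values in $\Sigma$, and the sum of the equations determines $h$. The expected limit is thus
\begin{equation}\label{lim}
\p_tp_i-a_i\Delta p_i=p_i\big(r_ih+f_i(x,p)\big),\qquad
h=-\frac{\sum_j\big(a_j\Delta p_j+p_jf_j(x,p)\big)}{\sum_jr_jp_j}.
\end{equation}

\begin{assumption}[Selection]\label{A1}
The functions $f_i\in C^1(\R^d\times\R^N_+)$ are bounded and have bounded first derivatives.
\end{assumption}

Solutions will stay in a compact subset of $\R_+^N\setminus\{0\}$ that does not depend on $f$ (Lemma \ref{bounds}). By truncation, we may therefore allow polynomials in $u$, or smooth functions of the frequencies.

\begin{assumption}[Diffusion and growth rates]\label{A2}
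The constants $a_i$ and $r_i$ are positive, and at least one of the following holds:
\begin{itemize}
\item[(i)] $N\le3$;
\item[(ii)] $r_i=\omega(a_i)$ for an affine function $\omega$ (for instance, all the $r_i$ are equal);
\item[(iii)] the $a_i$ take at most two values.
\end{itemize}
\end{assumption}

For bounded measurable nonnegative data, \eqref{sys} has a unique bounded nonnegative solution, which is classical for $t>0$. Each component is either identically zero or positive for $t>0$. Assumption \ref{A2} is inherited by subfamilies of variants, so in the proofs we discard the zero components.

\subsection{Main results}

\begin{theorem}[Uniform regularity]\label{T1}
Let Assumptions \ref{A1} and \ref{A2} hold, and let $d\ge1$ and $\Lambda_0\ge1$. There are $\ep_0,C>0$, depending only on $d,N,a,r,\Lambda_0$ and $\|f\|_{C^1}$, with the following property. If $0<\ep\le\ep_0$ and the nonnegative measurable data satisfy $\Lambda_0^{-1}\le\rho(0,\cdot)\le\Lambda_0$, then the solution of \eqref{sys} satisfies
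\begin{equation}\label{main}
|n|+|\nabla u|^2+|\nabla^2u|+|\p_tu|\le C\Big(1+\frac1t\Big)\qquad\text{in }(0,\infty)\times\R^d .
\end{equation}
If $f=0$, the estimate holds for all $\ep>0$, with $C/t$ on the right hand side.
\end{theorem}

For the reduction we assume, as in \cite{SV}, that the reduced total population is initially bounded.

\begin{theorem}[Reduction]\label{T2}
Let Assumptions \ref{A1} and \ref{A2} hold, and let $p^\init:\R^d\to\Sigma$ be measurable. Let $(u^\ep,n^\ep)$ solve \eqref{sys} with
\[
u^\ep(0,\cdot)=(1-\ep\, n^{\init,\ep})\,p^\init,\qquad \sup_\ep\|n^{\init,\ep}\|_{L^\infty}<\infty .
\]
\begin{itemize}
\item[(i)] Every sequence $\ep\to0$ has a subsequence along which
\[
(u^\ep,\nabla u^\ep,\nabla^2u^\ep,\p_tu^\ep,n^\ep)\longrightarrow(p,\nabla p,\nabla^2p,\p_tp,h)
\]
locally uniformly in $(0,\infty)\times\R^d$. The limit is a global classical solution of \eqref{lim} with values in $\Sigma$. The pair $(p,h)$ satisfies \eqref{main}, and $p(t,\cdot)\to p^\init$ almost everywhere as $t\to0$.
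\item[(ii)] Assume that $p^\init$ is uniformly H\"older continuous. Then $p$ is the only $\Sigma$-valued classical solution of \eqref{lim} with these data that is continuous up to $t=0$ and has $h\in L^1(0,T;L^\infty(\R^d))$ for all $T$. The whole family converges, and there is $\sigma>0$ such that, for all $T$ and small $\ep$,
\[
\|u^\ep-p\|_{L^\infty((0,T)\times\R^d)}\le C_T\,\ep^\sigma .
\]
\end{itemize}
\end{theorem}

Since $\rho^\ep\to1$, the frequencies $u^\ep/\rho^\ep$ converge to $p$ as well.

\begin{corollary}[Liouville theorem]\label{C1}
Let Assumption \ref{A2} hold. Let $u\ge0$ be a bounded solution of
\[
\p_tu_i-a_i\Delta u_i=r_iu_i\Big(1-\sum_ju_j\Big)\qquad\text{in }(-\infty,0)\times\R^d
\]
with $\inf\sum_ju_j>0$. Then $u$ is a constant element of $\Sigma$.
\end{corollary}

\begin{proof}
Apply Theorem \ref{T1} with $f=0$ and $\ep=1$ from an initial time $t_0$, and let $t_0\to-\infty$.
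\end{proof}

\begin{remark}
Fisher-KPP waves show that the lower bound on the total density is needed. The factor $1/t$ in \eqref{main} is optimal, as the heat equation with step data shows.
\end{remark}

\section{Application to a biological example}\label{sec:app}

\subsection{Several strains of \textit{Wolbachia}}

Let the variants be hosts that carry different strains of \textit{Wolbachia}, or none. Denote their densities by $n_i$, their frequencies by $p_i$ and their death rates by $m_i$. Suppose that the fecundity is $1/\ep$ and that mortality increases linearly with the total density. Suppose also that a cross between a female of type $i$ and a male of type $j$ loses a fraction $\ep s_{ij}$ of its offspring. Then
\[
\p_tn_i-a_i\Delta n_i=n_i\Big(\frac1\ep\Big(1-\ep\sum_js_{ij}p_j\Big)-m_i-\sum_jn_j\Big).
\]
For $u_i=\ep n_i$ this is \eqref{sys}, with $r_i=1$ and $f_i=-m_i-\sum_js_{ij}p_j$. By Theorem \ref{T2}, the frequencies converge to a global classical solution of \eqref{rep}. This holds for any number of strains, any dispersal rates and any incompatibility matrix.

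\subsection{One strain with strong incompatibility}

The model of \cite{SV} has $N=2$ and corresponds, up to normalization, to
\[
r_1=1-s_f,\qquad r_2=1-s_hp,\qquad f_i=-m_i .
\]
Here $p$ is the frequency of infection and $0\le s_f<s_h\le1$. We now allow $a_1\ne a_2$. System \eqref{lim} becomes
\begin{equation}\label{wol}
\big(s_hp^2-(s_f+s_h)p+1\big)\p_tp=a(p)\Delta p+m_1s_h\,p(1-p)(p-p^*),
\end{equation}
where
\[
a(p)=a_1(1-p)(1-s_hp)+a_2(1-s_f)p,\qquad p^*=\frac{m_1-m_2(1-s_f)}{m_1s_h}.
\]
This scalar equation is uniformly parabolic. For data with values in $[0,1]$ and bounded derivatives of all orders, it has a global smooth solution \cite{LSU}. Since $r_2$ depends on $p$, convergence for well-prepared data is given by Proposition \ref{freq} below.

For $a_1=a_2$ we recover the equation of \cite{SV}. In general, dividing the equation of a traveling wave by $a(p)$ and multiplying by the derivative of the profile shows that the invasion speed has the sign of
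\[
\int_0^1\frac{p(1-p)(p-p^*)}{a(p)}\,dp .
\]

\section{Proof of regularity and convergence}\label{sec:proof}

We write $A=\operatorname{diag}(a_i)$, and $a_\pm$, $r_\pm$ for the largest and smallest of the $a_i$ and $r_i$. Assumption \ref{A2} is not used before Proposition \ref{liou}.

\subsection{Estimates}

\begin{lemma}\label{bounds}
There is $\Lambda=\Lambda(d,N,a,r,\Lambda_0)\ge2$ such that, for data as in Theorem \ref{T1} and $\ep\|f\|_\infty\le r_-/4$, the solution takes values in
\[
\cU=\{u\in\R^N_+:\ \Lambda^{-1}\le\rho\le\Lambda\}.
\]
\end{lemma}

\begin{proof}
We use the variables $t/\ep$ and $x/\sqrt\ep$. The growth rate of $u_i$ is then $r_i(1-\rho)+\ep f_i\le r_i(5/4-u_i)$, so $u_i\le\max(\Lambda_0,2)$. All growth rates are therefore bounded, and $|\nabla\rho|\le C$ for $t\ge1$. The heat kernel of diffusivity $a_i$ is at least $(a_-/a_+)^{d/2}$ times that of diffusivity $a_-$. Hence
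\begin{equation}\label{low}
\rho(t+\tau)\ge c\,e^{a_-\tau\Delta}\rho(t),\qquad 0<\tau\le2 .
\end{equation}
This gives the lower bound for $t\le2$.

Let $\phi$ be the principal Dirichlet eigenfunction of a ball centered at $x_0$, with maximum $1$ and extended by zero. We fix the radius so large that $a_+\Delta\phi\ge-r_-\phi/4$ in the sense of distributions. Put $y(t)=\int\rho\phi$. By the gradient bound there is $y_*>0$ such that $t\ge1$ and $y(t)\le y_*$ imply $\rho\le1/4$ on the ball. In that case all growth rates are at least $r_-/2$ on the ball, and $y'\ge r_-y/4>0$. Thus $y(t)\ge\min(y(1),y_*)\ge c$ for $t\ge1$, and \eqref{low} gives $\rho(t+1,x_0)\ge c$.
\end{proof}

From now on $c$ and $C$ may depend on $d,N,a,r,\Lambda$, but not on $\ep$.

The fast reaction is the vector field $X=\sum_ir_iu_i\p_{u_i}$. For $u\in\cU$ we define $s=s(u)\in\R$ and $\hat u\in\Sigma$ by
\[
\sum_iu_ie^{-r_is}=1,\qquad \hat u_i=u_ie^{-r_is}.
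\]
These functions are smooth near $\cU$, with $Xs=1$ and $X\hat u=0$. Moreover $|s|$ is comparable to $|\rho-1|$, and $|u-\hat u|\le C|\rho-1|$. Let $\Pi(u)$ be the differential of $u\mapsto\hat u$. For $\alpha\in\Sigma$, $\Pi(\alpha)$ is the projection onto $\{\sum_i\xi_i=0\}$ along $(r_i\alpha_i)_i$.

The next lemma provides the entropies. Its constants are uniform up to the boundary of $\Sigma$.

\begin{lemma}\label{entropy}
For each $\alpha\in\Sigma$ there is a function $\eta$, continuous on $\cU$ and smooth where all $u_i>0$, such that
\begin{equation}\label{e1}
c|u-\alpha|^2\le\eta(u)\le C|u-\alpha|^2,\qquad X\eta=\rho-1 .
\end{equation}
Moreover, for all $\xi\in\R^N$, the form $\cQ(\xi)=\sum_{i,j}a_i\,\p_{ij}\eta(u)\,\xi_i\xi_j$ satisfies
\begin{equation}\label{e2}
\cQ(\xi)\ge c|\xi|^2,\qquad
|\nabla\eta\cdot A\xi|\le C|u-\alpha|\,\cQ(\xi)^{1/2},\qquad
|u_i\p_i\eta|\le C|u-\alpha| .
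\end{equation}
The constants do not depend on $\alpha$.
\end{lemma}

\begin{proof}
Let $\kappa=a_-r_-/(4a_+)$, and let $\delta>0$ be small. Put $\delta_i=\delta$ if $\alpha_i\le\delta$, and $\delta_i=0$ otherwise. Define
\[
\tilde\alpha_i=\alpha_i+\delta_i\ge\delta,\qquad
\tilde u_i=u_i+\delta_ie^{r_is},\qquad
y_i=\frac{\tilde u_i}{\tilde\alpha_i},\qquad
w_i=\frac{\log y_i}{r_i}.
\]
Let $\beta_i=(1-\nu r_i)\tilde\alpha_i$, where $\nu=\sum_i\delta_i/\sum_ir_i\tilde\alpha_i=O(\delta)$. Then $\sum_i\beta_i=1$ and $\tilde\alpha_i/2\le\beta_i\le\tilde\alpha_i$. We set
\[
Z=\sum_i\beta_ie^{\kappa w_i},\qquad F=\frac1\kappa\log Z,\qquad
\eta=\sum_i\frac{u_i-\alpha_i}{r_i}-F .
\]
Since $Xw_i=1$, we have $XF=1$ and $X\eta=\rho-1$.

\paragraph{Step 1: Positivity of $\cQ$.}
In this step the constants do not depend on $\delta$. A dot denotes the derivative in the direction $\xi$. Put
\[
\pi_i=\frac{\beta_ie^{\kappa w_i}}Z,\qquad
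k_i=\frac{\pi_i}{r_i\tilde u_i},\qquad
\theta_i=\frac{\delta_i}{\tilde u_i}\le C,\qquad
W=\sum_i\pi_i\dot w_i^2 .
\]
Then $\sum_i\pi_i=1$ and $|\dot F|=|\sum_i\pi_i\dot w_i|\le W^{1/2}$. We have
\begin{equation}\label{flux}
\nabla F\cdot A\xi=\sum_ik_i\big[a_i\xi_i+\delta_i\nabla(e^{r_is})\cdot A\xi\big].
\end{equation}
Since $r_i\tilde u_i\dot w_i=\xi_i+O(\delta_i|\xi|)$, the bracket equals $a_ir_i\tilde u_i\dot w_i+O(\delta_i|\xi|)$. Its derivative in the direction $\xi$ is $O(\delta_i|\xi|^2)$. Also $-\dot k_i=k_i\big(r_i\dot w_i-\kappa(\dot w_i-\dot F)\big)$. Differentiating \eqref{flux}, we find
\[
\cQ(\xi)=\sum_i\pi_i\big(r_i\dot w_i-\kappa(\dot w_i-\dot F)\big)\big(a_i\dot w_i+O(\theta_i|\xi|)\big)+O\Big(|\xi|^2\sum_i\pi_i\theta_i\Big).
\]
The terms without $\theta_i$ add up to at least $(a_-r_--2\kappa a_+)W=a_-r_-W/2$. By Young's inequality,
\begin{equation}\label{Qlow}
\cQ(\xi)\ge\frac{a_-r_-}4W-C|\xi|^2\sum_i\pi_i\theta_i .
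\end{equation}
If $\delta_i\neq0$, then $y_i\ge e^{r_is}/2\ge c$. As $\kappa<r_i$, this gives
\[
Z\pi_i\theta_i\le\delta\,y_i^{\kappa/r_i-1}\le C\delta .
\]
On the other hand, $\tilde u_i\le C$ and $\tilde\alpha_i\ge\delta$, so that for small $\delta$
\[
ZW\ge c\sum_i\tilde\alpha_i^{\,1-\kappa/r_i}\,\tilde u_i^{\,\kappa/r_i-2}\big(\xi_i+O(\delta|\xi|)\big)^2\ge c\,\delta^{1-\kappa/r_+}|\xi|^2 .
\]
The last term in \eqref{Qlow} is therefore at most $C\delta^{\kappa/r_+}W$ in absolute value. We fix $\delta$, independently of $\alpha$, so that $\cQ\ge a_-r_-W/8$.

\paragraph{Step 2: The other bounds.}
Constants may now depend on $\delta$. Since some $u_i$ is at least $1/(N\Lambda)$, we have $c\le Z\le C$. Hence $\cQ\ge cW\ge c|\xi|^2$.

For $u\in\Sigma$ we have $y_i-1=(u_i-\alpha_i)/\tilde\alpha_i$ and $\sum_i(u_i-\alpha_i)=0$. It follows that
\[
\eta=\sum_i\beta_i\Big(\frac{y_i-1}{r_i}-\frac{y_i^{\kappa/r_i}-1}\kappa\Big)+\frac{Z-1-\log Z}\kappa .
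\]
Each term of the sum is comparable to $(y_i-1)^2$, because $0\le y_i\le C$ and $\kappa<r_i$. The last term lies between $0$ and $C\sum_i(y_i-1)^2$. This proves \eqref{e1} on $\Sigma$. For general $u$, the difference
\[
\eta(u)-\eta(\hat u)=\sum_i\hat u_i\Big(\frac{e^{r_is}-1}{r_i}-s\Big)
\]
is comparable to $s^2$. Since $|\hat u-\alpha|^2+s^2$ is comparable to $|u-\alpha|^2$, \eqref{e1} follows.

By \eqref{flux}, $|\nabla\eta\cdot A\xi|\le C(W^{1/2}+|\xi|)\le C\cQ(\xi)^{1/2}$. Also $|u_i\p_i\eta|\le C$, because $k_iu_i$ and $k_i\delta_i$ are bounded. This proves the rest of \eqref{e2} when $|u-\alpha|\ge\delta/2$. When $|u-\alpha|\le\delta/2$, all the $\tilde u_i$ are bounded below, so $\eta$ is bounded in $C^2$ there. By \eqref{e1}, $\nabla\eta(\alpha)=0$. Hence $|\nabla\eta|\le C|u-\alpha|$ there, which completes the proof.
\end{proof}

We now localize. For $z=(t,x)$ let $Q_R(z)=(t-R^2,t]\times B_R(x)$, and let $Q_R=Q_R(0)$. For a cylinder $Q$, we denote by $\cS(\ep,G;Q)$ the set of $u\in C^{1,2}(Q;\cU)$ with positive components such that
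\[
|\p_tu_i-a_i\Delta u_i-r_inu_i|\le Gu_i,\qquad n=(1-\rho)/\ep .
\]
The rescaling $u_{z,R}(t',x')=u(t+R^2t',x+Rx')$ changes $(\ep,G,n)$ into $(\ep/R^2,R^2G,R^2n)$. The \emph{excess} of $u$ is
\[
E(u;z,R)=\min_{\alpha\in\Sigma}\Big(\frac1{|Q_R|}\iint_{Q_R(z)}|u-\alpha|^2\Big)^{1/2},\qquad E(u)=E(u;0,1).
\]

Let $u\in\cS(\ep,G;Q_1)$. Put $J=\sum_ia_i\p_i\eta(u)\nabla u_i$ and $D=\sum_{k=1}^d\cQ(\p_{x_k}u)$. Lemma \ref{entropy} gives
\begin{equation}\label{ent}
\p_t\eta(u)-\nabla\cdot J+D+\ep n^2\le CG|u-\alpha|,\qquad D\ge c|\nabla u|^2,\qquad |J|\le C|u-\alpha|D^{1/2}.
\end{equation}
Multiplying by the square of a cutoff function and using Young's inequality, we obtain
\begin{equation}\label{cacc}
\iint_{Q_{1/2}}\big(|\nabla u|^2+\ep n^2\big)\le C\big(E(u)^2+G^2\big).
\end{equation}
Since $X\hat u=0$, the equation for $\hat u$ contains no singular term:
\begin{equation}\label{proj}
\p_t\hat u=\nabla\cdot\big(\Pi(u)A\nabla u\big)+O\big(|\nabla u|^2+G\big),\qquad |u-\hat u|\le C\ep|n| .
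\end{equation}
By \eqref{cacc}, \eqref{proj} and the Aubin-Lions lemma \cite[Corollary 4]{Simon}, we have the following compactness property.
\begin{itemize}
\item[(C)] If $u_k\in\cS(\ep_k,G;Q_{2R})$ and $\ep_k\to0$, then a subsequence converges in $L^2(Q_R)$ to a $\Sigma$-valued function $p$ with $\nabla p\in L^2(Q_R)$.
\end{itemize}

Our last estimate is linear. We fix $q=2(d+2)$. H\"older norms refer to the parabolic distance. Functions in $W^{2,1}_q$ are Lipschitz for this distance, and their gradients belong to $C^{1/2}$ \cite{LSU}.

\begin{lemma}\label{linear}
Let $\ep\ge0$, and let $b:Q_1\to\R_+^N$ satisfy $\sum_ib_i\ge1/M$ and $\|b\|_{C^{1/2}}\le M$. If $v\in W^{2,1}_q(Q_1)$ and $\ell\in L^q(Q_1)$ solve
\[
\p_tv_i-a_i\Delta v_i=b_i\ell+g_i,\qquad \ep\ell+\sum_iv_i=0,
\]
then, with $C_M$ independent of $\ep$,
\[
\|v\|_{W^{2,1}_q(Q_{1/2})}+\|\ell\|_{L^q(Q_{1/2})}\le C_M\big(\|v\|_{L^2(Q_1)}+\|g\|_{L^q(Q_1)}\big).
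\]
\end{lemma}

\begin{proof}
Suppose first that $b$ is constant and that $v,\ell$ have compact support in $(-\infty,0]\times\R^d$. After a Fourier transform in $x$ and elimination of $\ell$, the system is a linear differential equation in $t$. (If $\ep=0$, one eliminates $\ell$ by summing the equations.) We extend $g$ by zero for $t>0$ and continue the solution accordingly. The Fourier-Laplace transforms satisfy $\tilde\ell=-\sum_im_i\tilde g_i$, where
\[
m_i(\lambda,\xi)=\frac{(\lambda+a_i|\xi|^2)^{-1}}{\ep+\sum_jb_j(\lambda+a_j|\xi|^2)^{-1}} .
\]
For $\operatorname{Re}\lambda\ge0$, all the terms of the denominator lie in one closed quadrant of the complex plane. Its modulus is therefore at least $c/(|\lambda|+|\xi|^2)$. So $m_i$ is bounded and holomorphic in $\operatorname{Re}\lambda>0$, and the formula extends to $\lambda=\mathrm i\tau$, $\tau\in\R$. There we have, uniformly in $\ep$,
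\[
|\p_\tau^k\p_\xi^\gamma m_i|\le C_{k,\gamma}(|\tau|+|\xi|^2)^{-k-|\gamma|/2}.
\]
The Marcinkiewicz multiplier theorem \cite[Chapter IV]{Stein} gives $\|\ell\|_{L^q}\le C\|g\|_{L^q}$. The $L^q$ estimate for the heat equation then bounds $v$ for $t\le0$.

In general, multiplying $(v,\ell)$ by a cutoff function preserves the constraint. On cylinders of a small radius, depending on $M$, the error $(b-b(z))\ell$ made by freezing $b$ is absorbed. Let $\Phi(R)$ be the left hand side of the estimate, computed on $Q_R$. For $1/2\le R<R'\le1$ we obtain
\[
\Phi(R)\le C\|g\|_{L^q}+\frac{C\,\|\,|v|+|\nabla v|\,\|_{L^q(Q_{R'})}}{(R'-R)^2}
\le\frac12\Phi(R')+C\|g\|_{L^q}+\frac{C\|v\|_{L^2}}{(R'-R)^k},
\]
by interpolation, for some $k=k(d)$. The usual iteration over radii concludes the proof.
\end{proof}

\subsection{Regularity where the excess is small}

\begin{proposition}\label{small}
There are $e_1,C>0$ such that, for all $\ep>0$, every $u\in\cS(\ep,G;Q_1)$ with $E(u)+G\le e_1$ satisfies
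\[
\|u\|_{C^{1/2}(Q_{1/2})}+\|u\|_{W^{2,1}_q(Q_{1/4})}+\|n\|_{L^q(Q_{1/4})}\le C .
\]
\end{proposition}

\begin{proof}
We iterate a decay estimate down to the scale $\sqrt\ep$, below which the system is no longer singular.

\paragraph{Step 1: Decay of the excess.}
We claim that there are $\theta\in(0,1/8)$ and $e_0\in(0,1)$ such that, for $u\in\cS(\ep,G;Q_1)$ and $0<e\le e_0$,
\begin{equation}\label{decay}
\ep\le e_0,\quad E(u)\le e,\quad G\le e_0e\quad\Longrightarrow\quad E(u;0,\theta)\le\theta^{1/2}e .
\end{equation}
Fix $\theta$ and suppose that no $e_0$ works. There are then counterexamples $u_k$ for which $\ep_k$, $e_k$ and $G_k/e_k$ tend to zero. Let $\alpha_k$ realize $E(u_k)$. We may assume that $\alpha_k\to\alpha$. Set $v_k=(\hat u_k-\alpha_k)/e_k$.

By \eqref{cacc} and \eqref{proj}, $v_k$, $\nabla v_k$ and $\nabla u_k/e_k$ are bounded in $L^2(Q_{1/2})$, and $(u_k-\hat u_k)/e_k\to0$ in this space. Moreover
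\[
\p_tv_k-\nabla\cdot\big(\Pi(u_k)A\nabla u_k/e_k\big)\to0\quad\text{in }L^1(Q_{1/2}).
\]
By the Aubin-Lions lemma, a subsequence of $v_k$ converges strongly in $L^2(Q_{1/2})$ to some $v$, and $\nabla u_k/e_k\rightharpoonup\nabla v$. Since $\Pi(u_k)\to\Pi(\alpha)$ in $L^2$, we get
\[
\p_tv=\Pi(\alpha)A\Delta v,\qquad \sum_iv_i=0,\qquad \|v\|_{L^2(Q_{1/2})}\le C .
\]
This is the system of Lemma \ref{linear} with $\ep=0$, $b_i=r_i\alpha_i$ and $g=0$. Applying the lemma to mollifications of $v$, we see that the oscillation of $v$ on $Q_\theta$ is at most $C_*\theta$, where $C_*$ does not depend on $\theta$ or $\alpha$. The mean of $\hat u_k$ over $Q_\theta$ lies in $\Sigma$. Hence $\limsup E(u_k;0,\theta)/e_k\le C_*\theta$. This is a contradiction once $C_*\theta<\theta^{1/2}$.

\paragraph{Step 2: Iteration.}
Let $z\in Q_{1/2}$ and $R_j=\theta^j/2$. If $e_1$ is small, then $E(u;z,R_0)\le e_0$ and $G\le e_0^2$. Let $j_*\ge0$ be the first index with $\ep>e_0R_{j_*}^2$. By \eqref{decay} and scaling, $E(u;z,R_j)\le\theta^{j/2}e_0$ for $j\le j_*$.

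For every $\alpha\in\Sigma$, the function $U=u_{z,R_{j_*}}$ satisfies
\[
|(\p_t-a_i\Delta)(U_i-\alpha_i)|\le C|U-\alpha|+CR_{j_*}^2\quad\text{in }Q_1 .
\]
Interior estimates for the heat equation bound its $C^{1/2}$ seminorm on $Q_{1/2}$ by $C(E(U)+R_{j_*}^2)\le CR_{j_*}^{1/2}$. Altogether, the mean oscillation of $u$ on $Q_R(z)$ is at most $CR^{1/2}$ for all $R\le1/2$. Campanato's criterion gives the H\"older bound. The other bounds follow from Lemma \ref{linear} with $v=u-\alpha$, $\ell=n$ and $b_i=r_iu_i$.
\end{proof}

\subsection{Blow-up limits are constant}\label{sec:liou}

Let $\cL$ be the set of functions $p:(-\infty,0]\times\R^d\to\Sigma$ that are limits, in $L^2(Q_R)$ for every $R$, of sequences
\[
u_k\in\cS(\ep_k,G_k;Q_{L_k}),\qquad \ep_k\to0,\quad G_k\to0,\quad L_k\to\infty .
\]
This set is invariant under $p\mapsto p_{z,R}$ for $z\in(-\infty,0]\times\R^d$ and $R>0$. By (C) and a diagonal argument, it is sequentially compact for the same convergence.

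Let $p\in\cL$ with $E(p;z,R)<e_1$. Proposition \ref{small} applies to the rescaled $u_k$, so $p_{z,R}$ satisfies its bounds. Passing to the weak limit, we find $h\in L^q(Q_{R/4}(z))$ such that
\begin{equation}\label{neutral}
\p_tp_i-a_i\Delta p_i=r_ihp_i,\qquad\sum_ip_i=1 .
\end{equation}
Repeated use of Lemma \ref{linear}, with $\ep=0$, on difference quotients in $x$ shows that $p$ and $h$ are smooth in $Q_{R/8}(z)$.

More generally, let $p$ be an $L^2_\loc$ limit of $u_k\in\cS(\ep_k,G_k;Q)$, with $\ep_k\to0$ and $G_k\to G$. We call an interior point $z$ \emph{regular} if $E(p;z,R)+R^2G<e_1$ for some $R$ with $Q_{2R}(z)\subset Q$, and \emph{singular} otherwise. The regular points form an open set. Applying Proposition \ref{small} at a slightly later point, we see that $(u_k,n_k)$ is bounded in $W^{2,1}_q\times L^q$ near each regular point. For $p\in\cL$ we have $G=0$, and $p$ is a smooth solution of \eqref{neutral} on its regular set.

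\begin{lemma}\label{sing}
(i) If $p\in\cL$ and $\nabla p=0$, then $p$ is constant.

(ii) For every limit $p$ as above, the singular set has zero $d$-dimensional Hausdorff measure in $\R^{1+d}$.
\end{lemma}

\begin{proof}
(i) Here $p=p(t)$. Near a regular point, the sum of the equations \eqref{neutral} gives $h=0$, so $p$ is locally constant. If $t_0<0$ is a Lebesgue point of $p$, then $(t_0,0)$ is regular. If $p$ is constant on $(t_0,t_1)$ with $t_1<0$, then the excess at $(t_1,0)$ vanishes for small $R$. This point is then regular, and $p$ remains constant beyond $t_1$. So $p$ is constant on $(t_0,0)$, and we let $t_0\to-\infty$.

(ii) If $g\in L^1_\loc(\R^{1+d})$, then $R^{-d}\int_{|z'-z|<R}|g|\to0$ as $R\to0$ for $\mathcal H^d$-almost every $z$ \cite[Section 2.4.3]{EG}. Take $g=|\nabla p|^2$ and such a point $z$. Then $R^{-d}\iint_{Q_R(z)}|\nabla p|^2\to0$. By (C) and a diagonal argument, $p_{z,R}$ converges along a sequence $R\to0$ to an element of $\cL$. This element has zero gradient, so it is constant by (i). Hence $E(p;z,R)\to0$ along the sequence, and $z$ is regular.
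\end{proof}

The next lemma is the key step. It lets us use a maximum principle that is known only for smooth solutions, although elements of $\cL$ may be singular. By the range of $p$ we mean its essential range, a compact subset of $\Sigma$.

\begin{lemma}\label{shrink}
Let $p\in\cL$ be nonconstant, with range $K$. Let $\varphi$ be smooth near $K$, with $\min_K\varphi=0$. Assume that every smooth local solution $P$ of \eqref{neutral} with values in $K$ satisfies
\[
(\p_t-\mu\Delta)\,\varphi(P)\ge\nu\,\varphi(P)
\]
for some continuous functions $\mu>0$ and $\nu$ of $(t,x)$. Then $\cL$ contains a nonconstant element whose range lies in $K\cap\{\varphi=0\}$.
\end{lemma}

\begin{proof}
Almost every point is regular, so there are regular points $z_k$ with $\varphi(p(z_k))\to0$. The function $R\mapsto E(p;z_k,R)$ is continuous and tends to zero as $R\to0$.

We claim that it reaches $e_1/2$. Otherwise $E(p;0,R)<e_1$ for all large $R$, since $p$ is bounded and $|Q_R\setminus Q_R(z_k)|=o(|Q_R|)$. Proposition \ref{small} would then bound the $C^{1/2}$ seminorm of $p$ on $Q_{R/2}$ by $CR^{-1/2}$, and $p$ would be constant.

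Choose $R_k$ with $E(p;z_k,R_k)=e_1/2$. A subsequence of $p_{z_k,R_k}$ converges to some $P\in\cL$ with range in $K$. Since $E(P)=e_1/2$, the function $P$ is nonconstant, and it is smooth in $Q_{1/8}$. By Proposition \ref{small} the convergence is uniform in $Q_{1/2}$, so $\varphi(P(0))=0$. As $\varphi(P)\ge0$, the strong maximum principle \cite{Nir} gives $\varphi(P)=0$ in $Q_{1/8}$.

The radial projection of $\R^{1+d}\setminus\{0\}$ onto the unit sphere is locally Lipschitz. By Lemma \ref{sing}, almost every open ray from the origin into $\{t<0\}$ therefore lies in the regular set of $P$. Such a ray starts in $Q_{1/8}$, and time decreases along it. The strong maximum principle propagates the equality $\varphi(P)=0$ along the whole ray. Hence $\varphi(P)=0$ almost everywhere.
\end{proof}

\begin{proposition}\label{liou}
Under Assumption \ref{A2}, every element of $\cL$ is constant.
\end{proposition}

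\begin{proof}
Suppose not. Among the nonconstant elements of $\cL$, choose $p$ with the smallest number of components that are not identically zero, and discard the other components. Let $K$ be its range. If $\min_Kp_i=0$ for some $i$, Lemma \ref{shrink} with $\varphi=p_i$ contradicts minimality. So $K$ lies in the relative interior $\Sigma^\circ$ of the simplex. Each time we apply Lemma \ref{shrink} below, we replace $p$ and $K$ by the new element and its range.

For $\mu\notin\{a_i\}$ define
\[
\chi(\mu,p)=\sum_i\frac{p_i}{a_i-\mu},\qquad\psi(\mu,p)=\sum_i\frac{r_ip_i}{a_i-\mu}.
\]
Since $\sum_i\Delta p_i=0$, smooth solutions of \eqref{neutral} satisfy, for each fixed $\mu$,
\begin{equation}\label{id}
(\p_t-\mu\Delta)\,\chi(\mu,p)=h\,\psi(\mu,p).
\end{equation}
Let $\bar a_1<\dots<\bar a_m$ be the distinct values of the $a_i$, and let $\bar p_j=\sum_{a_i=\bar a_j}p_i$. For $p\in\Sigma^\circ$, the function $\psi(\cdot,p)$ has positive derivative on $(\bar a_j,\bar a_{j+1})$ and runs from $-\infty$ to $+\infty$. It has exactly one zero $\mu_j(p)$ there, which depends smoothly on $p$.

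\paragraph{Step 1: The function $\sum_ia_ip_i$ cannot be constant on $K$.}
If it were, the sum of the equations \eqref{neutral} would give $h=0$ for all smooth solutions with values in $K$. Each component would solve a heat equation. Applying Lemma \ref{shrink} to $\varphi=p_i-\min_Kp_i$ for each $i$ in turn, we would obtain a nonconstant function whose range is one point. In particular $m\ge2$.

\paragraph{Step 2: Two diffusion rates.}
If $m=2$, then $\chi(\mu,p)$ is a nonconstant affine function of $\bar p_1$. Evaluating \eqref{id} at each point with $\mu=\mu_1(p)$ gives $\p_t\bar p_1=\mu_1(p)\Delta\bar p_1$. Lemma \ref{shrink} with $\varphi=\bar p_1-\min_K\bar p_1$ makes $\bar p_1$ constant on $K$. This contradicts Step 1.

\paragraph{Step 3: Affine growth rates.}
If $r_i=\omega(a_i)$ with $\omega$ affine, then $\psi=\omega(\mu)\chi+\omega'$. So \eqref{id} becomes
\[
(\p_t-\mu\Delta)\,\psi(\mu,p)=\omega(\mu)\,h\,\psi(\mu,p).
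\]
Take $\mu=\max_K\mu_j$. Then $\varphi=\psi(\mu,\cdot)$ is nonnegative on $K$, and it vanishes exactly where $\mu_j=\mu$. Applying Lemma \ref{shrink} for $j=1,\dots,m-1$ in turn, we make all the $\mu_j$ constant on $K$.

The numerator of $\psi(\cdot,p)$ has degree $m-1$, so these roots determine $\psi(\cdot,p)$ up to a factor. Its residues are $-\omega(\bar a_j)\bar p_j$, and $\sum_j\bar p_j=1$. Hence all the $\bar p_j$ are constant on $K$. This contradicts Step 1.

\paragraph{Step 4: Three variants.}
The remaining case is $N=m=3$, with $r_i$ not an affine function of $a_i$. By Lagrange interpolation there are smooth functions $\lambda_0,\lambda_1,\lambda_2$ of $\mu$ such that
\[
(a_i-\mu)r_i=\lambda_0+\lambda_1(a_i-\mu)+\lambda_2(a_i-\mu)^2,\qquad i=1,2,3 .
\]
For $\mu\notin\{a_i\}$ we have $\lambda_0\ne0$, since otherwise $r_i$ would be affine in $a_i$. Multiplying by $p_i/(a_i-\mu)^2$ and summing gives
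\[
\psi=\lambda_0\,\p_\mu\chi+\lambda_1\chi+\lambda_2 .
\]
Fix $j\in\{1,2\}$. On $(\bar a_j,\bar a_{j+1})$, choose a solution $I$ of $\lambda_0I'=\lambda_1I$ with $I/\lambda_0<0$, and a primitive $I_0$ of $\lambda_2I/\lambda_0$. The function $Y(\mu,p)=I(\mu)\chi(\mu,p)+I_0(\mu)$ satisfies $\p_\mu Y=(I/\lambda_0)\psi$. Therefore
\[
V_j(p):=Y(\mu_j(p),p)=\max_{\bar a_j<\mu<\bar a_{j+1}}Y(\mu,p).
\]
The function $V_j$ is smooth on $\Sigma^\circ$, and it is convex as a maximum of affine functions. Its differential is $dV_j(p)\xi=I(\mu_j)\chi(\mu_j,\xi)$. Using \eqref{id} at each point with $\mu=\mu_j(p)$, and then convexity, we get
\[
\p_tV_j(p)=\mu_j(p)\,dV_j(p)\Delta p\le\mu_j(p)\,\Delta\big(V_j(p)\big).
\]
We apply Lemma \ref{shrink} with $\varphi=\max_KV_j-V_j$, for $j=1$ and then $j=2$. This makes $V_1$ and $V_2$ constant on $K$.

At a regular point let $\xi=\p_{x_k}p$. Since $\sum_i\xi_i=0$, the numerator of $\chi(\cdot,\xi)$ has degree at most one. It vanishes at $\mu_1(p)$ and at $\mu_2(p)$, so $\xi=0$. Thus $\nabla p=0$ almost everywhere, and Lemma \ref{sing}(i) gives a contradiction.
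\end{proof}

\subsection{Proof of Theorems \ref{T1} and \ref{T2}}

\begin{proof}[Proof of Theorem \ref{T1}]
We first remove the smallness condition from Proposition \ref{small}, and then differentiate the system.

\paragraph{Step 1: A local estimate.}
We claim that, for all $\ep>0$, every $u\in\cS(\ep,G;Q_1)$ satisfies
\begin{equation}\label{local}
\|u\|_{W^{2,1}_q(Q_{1/2})}+\|n\|_{L^q(Q_{1/2})}\le C(G).
\end{equation}
There is $L\ge\max(2,2/e_1)$ such that $E(U)\le e_1/2$ whenever $U\in\cS(\ep',1/L;Q_L)$ and $\ep'\le1/L$. Indeed, (C) would otherwise provide an element of $\cL$ with excess at least $e_1/2$, against Proposition \ref{liou}. Fix $R$ with $LR\le1/2$ and $R^2G\le1/L$.

If $\ep\le R^2/L$, then Proposition \ref{small} applies to $u_{z,R}$ for every $z\in Q_{1/2}$, and \eqref{local} follows by covering. If $\ep>R^2/L$, then $n$ is bounded, and \eqref{local} is the interior estimate for the heat equation.

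\paragraph{Step 2: Pointwise bounds.}
Choose $\ep_0$ so that Lemma \ref{bounds} applies. Given $z=(t,x)$ with $t>0$, let $R^2=\min(t,1)/2$. If $f=0$, take $R^2=t/2$ instead, and any $\ep>0$. The function $u_{z,R}$ solves a system of the form \eqref{sys} in $Q_1$, with a selection term whose $C^1$ norm is no larger than that of $f$. We keep the names $u,n,\ep,f$ for the rescaled objects. They satisfy \eqref{local}.

The pair $v=\p_{x_k}u$, $\ell=\p_{x_k}n$ solves the system of Lemma \ref{linear}, with
\[
b_i=r_iu_i,\qquad g_i=r_in\,\p_{x_k}u_i+\p_{x_k}\big(u_if_i(x,u)\big).
\]
By \eqref{local}, $b$ is bounded in $C^{1/2}(Q_{1/2})$ and $g$ is bounded in $L^q(Q_{1/2})$. Hence
\begin{equation}\label{C2}
\|(u,\nabla u,\nabla^2u)\|_{C^{1/2}(Q_{1/4})}\le C .
\end{equation}
The sum of the equations \eqref{sys} reads
\begin{equation}\label{ode}
\ep\,\p_tn+n\sum_ir_iu_i=-\sum_i\big(a_i\Delta u_i+u_if_i\big).
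\end{equation}
Its right hand side is bounded in $Q_{1/4}$. We also have $\sum_ir_iu_i\ge c$ and $|n|\le C/\ep$. Integrating in time from $-1/16$ to $0$ gives $|n(0,0)|\le C\ep^{-1}e^{-c/\ep}+C\le C$. The equation then bounds $\p_tu(0,0)$. Scaling back yields \eqref{main}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T2}]
We first control the solution near $t=0$. We then pass to the limit, and finally prove uniqueness and the error estimate.

\paragraph{Step 1: Initial time.}
Let $x_0$ be a Lebesgue point of $p^\init$, and let $\alpha=p^\init(x_0)$. For $0<R\le1$ put $\zeta(x)=e^{-|x-x_0|/R}$. We multiply \eqref{ent} by $\zeta^2$, after truncating $\zeta$ at infinity, and obtain
\[
\frac d{dt}\int\eta(u^\ep)\zeta^2\le\frac C{R^2}\int\eta(u^\ep)\zeta^2+CR^{d+2}.
\]
By Gronwall's lemma and \eqref{e1},
\[
R^{-d}\int_{B_R(x_0)}|u^\ep(R^2,\cdot)-\alpha|^2\le C\big(\Omega(R)+\ep^2\big),\qquad
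\Omega(R)=R^4+R^{-d}\int|p^\init-\alpha|^2\zeta^2 .
\]
By \eqref{C2}, the function $y\mapsto u^\ep(R^2,x_0+Ry)$ is bounded in $C^{2+1/2}(B_1)$. Interpolation gives $\vartheta=\vartheta(d)>0$ such that
\begin{equation}\label{trace}
|u^\ep(t,x_0)-p^\init(x_0)|+t|\nabla^2u^\ep(t,x_0)|\le C\big(\Omega(\sqrt t)+\ep^2\big)^\vartheta,\qquad0<t\le1 .
\end{equation}

\paragraph{Step 2: Limit equation.}
By \eqref{C2}, a subsequence of $(u^\ep,\nabla u^\ep,\nabla^2u^\ep)$ converges locally uniformly in $\{t>0\}$. By \eqref{main}, the limit $p$ takes values in $\Sigma$. Variation of constants in \eqref{ode} shows that $n^\ep$ converges locally uniformly to the function $h$ of \eqref{lim}. So $\p_tu^\ep$ converges too, and $p$ solves \eqref{lim}. Since $\Omega(R)\to0$ as $R\to0$, \eqref{trace} gives the initial condition. This proves (i).

If $p^\init$ is H\"older continuous with exponent $\gamma\le1$, then $\Omega(R)\le CR^{2\gamma}$ uniformly in $x_0$. By \eqref{trace}, $p$ is continuous up to $t=0$, and for some $\beta\in(0,1)$
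\begin{equation}\label{hb}
\|h(t)\|_\infty\le C(1+t^{\beta-1}).
\end{equation}

\paragraph{Step 3: Uniqueness and error estimate.}
Let $p$ be any solution in the class described in (ii), and write $u=u^\ep$, $n=n^\ep$. On $(0,T)$, both $p_i$ and $u_i$ lie between positive multiples of $e^{a_it\Delta}p_i^\init$, where the multiples may depend on $\ep$. We discard the components with $p_i^\init\equiv0$. The functions
\[
H_i=p_i\log(p_i/u_i)-p_i+u_i\ge c\,(u_i-p_i)^2
\]
are then bounded. As $t\to0$ they converge in $L^1_\loc$ to their initial values, which are $O(\ep^2)$. Since $H_i$ is a convex function of $(p_i,u_i)$,
\[
(\p_t-a_i\Delta)H_i\le\big(r_ih+f_i(x,p)\big)H_i+\big(r_i(n-h)+f_i(x,u)-f_i(x,p)\big)(u_i-p_i).
\]
We divide by $r_i$ and sum over $i$. The terms containing $n-h$ add up to
\[
(n-h)(\rho-1)=\ep n(h-n)\le\min\big(\ep h^2,\,C|h|\big).
\]
We integrate against $\exp(-\sqrt{1+|x-x_0|^2})$ and apply Gronwall's lemma. This gives
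\begin{equation}\label{err}
\sup_{t\le T,\ x_0\in\R^d}\int_{B_1(x_0)}|u-p|^2\le C_T\Big(\ep^2+\int_0^T\min\big(\ep\|h\|_\infty^2,\|h\|_\infty\big)\,dt\Big).
\end{equation}
The right hand side tends to zero by dominated convergence. So $p$ is unique, and the whole family converges.

The minimum in \eqref{err} is at most $\ep^\beta\|h\|_\infty^{1+\beta}$. By \eqref{hb}, the right hand side is therefore $O(\ep^\beta)$. Let $0<\tau\le1$. For $t\ge\tau$, the function $u-p$ is $C\tau^{-1/2}$-Lipschitz in $x$, so $\|u-p\|_\infty^{d+2}\le C_T\tau^{-d/2}\ep^\beta$. For $t\le\tau$, \eqref{trace} gives $\|u-p\|_\infty\le C(\tau^\gamma+\ep^2)^\vartheta$. The choice $\tau=\ep^{\beta/d}$ completes the proof.
\end{proof}

\section{Generalization of the result}\label{sec:gen}

Without Assumption \ref{A2}, the reduction still holds for all times outside a small exceptional set.

\begin{proposition}\label{partial}
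Let $N$ and $a_i,r_i>0$ be arbitrary. Let Assumption \ref{A1} hold, and take data as in Theorem \ref{T1}. Every sequence $\ep\to0$ has a subsequence along which $u^\ep$ converges in $L^2_\loc((0,\infty)\times\R^d)$ to a $\Sigma$-valued function $p$. Outside a relatively closed set of zero $d$-dimensional Hausdorff measure in $(0,\infty)\times\R^d$, the convergence is locally uniform and $p$ is a $W^{2,1}_{q,\loc}$ solution of \eqref{lim}.
\end{proposition}

\begin{proof}
The subsequence is given by Lemma \ref{bounds} and (C). By Lemma \ref{sing}(ii), the singular set of $p$ is $\mathcal H^d$-null. Near a regular point, $(u^\ep,n^\ep)$ is bounded in $W^{2,1}_q\times L^q$, and we pass to the weak limit in \eqref{sys}.
\end{proof}

We finally allow the growth rates to depend on the frequencies, as the model of \cite{SV} requires. In this case we prove the reduction for as long as the limit is smooth. For $N=2$ the limit is a scalar uniformly parabolic equation, so for smooth data this covers all times.

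\begin{proposition}\label{freq}
Let $N$ and $a_i>0$ be arbitrary. In \eqref{sys} and \eqref{lim}, let $r_i\ge0$ and $f_i$ be smooth functions of the frequencies, with $\sum_ir_i(p)p_i>0$ on $\Sigma$. Let $p$ be a $\Sigma$-valued solution of \eqref{lim} on $[0,T]\times\R^d$ with bounded derivatives of all orders. If $u^\ep=(1-\ep h)p$ at $t=0$, then $\|u^\ep-p\|_{L^\infty((0,T)\times\R^d)}\le C\ep$ for small $\ep$.
\end{proposition}

\begin{proof}
Put $v=u^\ep-(1-\ep h)p$ and $\ell=n^\ep-h$. Then $\ep\ell+\sum_iv_i=0$ and $v(0,\cdot)=0$. The pair $(v,\ell)$ solves the system of Lemma \ref{linear} with $b_i=r_i(u^\ep/\rho^\ep)u_i^\ep$. As long as $|v|\le1/(4N)$ and $\ep$ is small, the source satisfies $|g|\le C(|v|+\ep)$.

For $t<0$ we extend $v,\ell,g$ by zero, and $b$ by its initial value. Let $y(t)$ be the $C^{1/2}$ norm of $v$ on $(-\infty,t]\times\R^d$. It is continuous in $t$, because $v$ is Lipschitz for fixed $\ep$, and $y(0)=0$. While $y\le1/(4N)$, Lemma \ref{linear} applies on all unit cylinders with a uniform constant. It gives
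\[
y(t)^q\le C\ep^q+C\int_0^ty^q .
\]
Hence $y\le C\ep$ by Gronwall's lemma. For small $\ep$, the value $1/(4N)$ is therefore not reached on $[0,T]$.
\end{proof}

\section{Conclusion and perspectives}\label{sec:conc}

Under Assumption \ref{A2}, differences in dispersal do not prevent a strongly regulated population from being described by its frequencies. They make the diffusion nonlinear and, from three variants on, strongly coupled. They create neither singularities nor persistent structures at the scale $\sqrt\ep$.

Three questions remain open.
\begin{itemize}
\item For $N\ge4$ outside Assumption \ref{A2}, we do not know whether the exceptional set of Proposition \ref{partial} can be nonempty. The only missing step is Proposition \ref{liou}.
\item For merely measurable data we have not proved that the limit is unique.
\item For two variants with equal diffusion, the theorem of \cite{SV} allows a diffusion matrix that depends on $x$ and a nonlinear dependence on $n$. We have not treated these features when the diffusions differ.
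\end{itemize}

\end{document}
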